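\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cupl}{cupl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gen}{gen}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Category bounds and unbounded multiplicity for semiclassical magnetic Schr\"odinger equations under the Berestycki--Lions conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
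\maketitle

\begin{abstract}
Cingolani, Jeanjean and Tanaka proved that the semiclassical magnetic Schr\"odinger equation with a Berestycki--Lions nonlinearity has at least $\cupl(K)+1$ solutions concentrating at a local minimum set $K$ of the electric potential. Under weaker hypotheses, we replace this bound by the Lusternik--Schnirelmann category of $K$. The main point is that a localized Pohozaev identity is a natural $C^1$ constraint, even when the potential and the nonlinearity are only continuous. If the potential is also of class $C^N$ near $K$, we prove that the number of solutions concentrating at $K$ tends to infinity, whatever the topology of $K$.
\end{abstract}

\section{Introduction and results}

Let $N\ge3$. We study, for small $\e>0$, the equation
\begin{equation}\label{eq}
(-i\e\nabla-A(x))^2\psi+V(x)\psi=f(|\psi|^2)\psi,\qquad \psi:\R^N\to\C .
\end{equation}
Put $F(t)=\int_0^tf$. Our hypotheses are:
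\begin{itemize}
\item[(A)] $A\in C^1(\R^N,\R^N)$.
\item[(V1)] $V\in C(\R^N,\R)$ and $\alpha:=\frac12\inf V>0$.
\item[(V2)] There is a bounded open set $\Omega$ with $m:=\inf_\Omega V<\min_{\partial\Omega}V$. We put $K=\{x\in\Omega:V(x)=m\}$.
\item[(f1)] $f\in C([0,\infty),\R)$ and $f(0)=0$.
\item[(f2)] $\limsup_{t\to\infty}f(t)/t^{2/(N-2)}\le0$.
\item[(f3)] $F(t_0)>mt_0$ for some $t_0>0$.
\end{itemize}
A \emph{solution} of \eqref{eq} means a nonzero bounded weak solution with $\int|(\e\nabla-iA)\psi|^2+V|\psi|^2<\infty$. Solutions are \emph{geometrically distinct} if they do not differ by a constant factor in $S^1$. A \emph{ground state} is a function of least energy among the nonzero solutions in $H^1\cap L^\infty(\R^N,\C)$ of
\begin{equation}\label{lim}
-\Delta U+mU=f(|U|^2)U .
\end{equation}

\subsection*{Previous results}
For general nonlinearities of this type, existence of a concentrating solution is due to Byeon and Jeanjean \cite{BJ} when $A=0$, and to Cingolani, Jeanjean and Secchi \cite{CJS} in the magnetic case.

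The best multiplicity result we know for a general well $K$ is that of Cingolani, Jeanjean and Tanaka \cite[Theorem 1.1]{CJT2}; see \cite{CJT1} for $A=0$. It gives $\cupl(K)+1$ geometrically distinct solutions, where $\cupl$ is the cup-length in Alexander--Spanier cohomology over a field. It assumes in addition that $|\nabla A|\le Ce^{\gamma|x|}$, that $|f(t)|=o(t^q)$ at infinity for some $q<2/(N-2)$, and that $V$ is bounded (the authors remark that this last condition can be removed). Later work on nonlocal equations with such nonlinearities also uses the cup-length; see \cite{G}.

Larger counts are known under more structure.
\begin{itemize}
\item The category of $K$ is a lower bound when $f$ is monotone, so that a Nehari manifold is available, or when the ground state is unique and nondegenerate \cite{CL,AMS,C,AFF,Am}.
\item For $A=0$ and a pure power, Chen and Wang \cite{CW} obtained arbitrarily many solutions in a domain on whose boundary $\nabla V$ points outward. See \cite{CLW,CG} for critical and fractional problems with power nonlinearities.
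\item Multi-peak solutions are known when there are several wells \cite{CJS,DJL}, and, for $A=0$, under topological assumptions on the well \cite{Jin}.
\end{itemize}

\subsection*{New results}
For an open set $O\supset K$, let $\cat_O(K)$ be the least number of relatively open subsets of $K$, each contractible in $O$, that cover $K$.

\begin{theorem}\label{A}
Assume (A), (V1), (V2) and (f1)--(f3). For small $\e>0$ there is a set $\Sigma_\e$ of solutions of \eqref{eq} with the following properties.
\begin{itemize}
\item[(a)] For every open $O\supset K$ and all sufficiently small $\e$, the set $\Sigma_\e$ contains at least $\cat_O(K)$ geometrically distinct solutions.
\item[(b)] Let $\e_n\to0$, let $\psi_n\in\Sigma_{\e_n}$, and let $x_n$ be a maximum point of $|\psi_n|$. Then $\dist(x_n,K)\to0$ and $|\psi_n(x)|\le Ce^{-\sqrt\alpha|x-x_n|/\e_n}$. A subsequence of $e^{-iA(x_n)\cdot x}\psi_n(x_n+\e_nx)$ converges uniformly to a ground state.
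\item[(c)] If $A=0$, every element of $\Sigma_\e$ is positive up to a constant phase.
\end{itemize}
\end{theorem}

\begin{theorem}\label{B}
Assume (A), (V1), (f1) and (f2). Let $\Lambda$ be a bounded open set with $C^1$ boundary and outer normal $\mathbf n$. Suppose that $V$ is $C^1$ near $\partial\Lambda$, that $\nabla V\cdot\mathbf n>0$ on $\partial\Lambda$, and that (f3) holds with $m=\min_{\overline\Lambda}V$.

Then for every $k\in\mathbb N$ and all sufficiently small $\e$, equation \eqref{eq} has at least $k$ geometrically distinct solutions. Each of them satisfies
\begin{equation}\label{peaks}
|\psi(x)|\le C_k\sum_{j=1}^{l}e^{-\sqrt\alpha|x-x_j|/\e}
\end{equation}
for some $l\le C_k$ and $x_1,\dots,x_l\in\Lambda$. The constant $C_k$ depends only on $k,N,f,m,\alpha$.
\end{theorem}

\begin{corollary}\label{cor}
In addition to the hypotheses of Theorem \ref{A}, let $V$ be $C^N$ near $K$. (It suffices that $V$ be $C^1$ near $K$ and have regular values there that decrease to $m$.) Then for every $k$ and all small $\e$ there are $k$ geometrically distinct solutions satisfying \eqref{peaks}, with $\max_j\dist(x_j,K)\to0$ as $\e\to0$.
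\end{corollary}

\begin{proof}
By Sard's theorem, $C^N$ regularity gives regular values $a_i\downarrow m$. The sets $\Lambda_i=\{x\in\Omega:V(x)<a_i\}$ shrink to $K$. For large $i$, Theorem \ref{B} applies to $\Lambda_i$, with $C_k$ independent of $i$. Let $i=i(\e)\to\infty$ slowly enough.
\end{proof}

Theorem \ref{A} contains the main theorems of \cite{CJT2,CJT1}, because $\cat_O(K)\ge\cupl(K)+1$ for small $O$. Indeed, $k$ classes of positive degree with nonzero product on $K$ extend to a neighbourhood $O$. They then vanish on every subset of $K$ that is contractible in $O$, so $k$ such open subsets cannot cover $K$.

The improvement can be arbitrarily large. Every compact set occurs as $K$, and for a polyhedron $\cat_O(K)=\cat(K)$ when $O$ is small. An aspherical polyhedron whose fundamental group contains $\mathbb Z^j$ has a covering homotopy equivalent to the $j$-torus, so its category is at least $j+1$. This gives two examples.
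\begin{itemize}
\item If $K\subset\R^3$ is the exterior in $S^3$ of a nontrivial knot, the number of solutions improves from $2$ to $3$.
\item Let $Y\subset\R^5$ be the presentation complex of Higman's group, which is acyclic and aspherical \cite{DV}. For $K=Y^j\subset\R^{5j}$, the cup-length gives one solution, while Theorem \ref{A} gives at least $j+1$.
\end{itemize}

Corollary \ref{cor} applies even when $K$ is a point. Its solutions need not have a ground state profile, so it does not imply Theorem \ref{A}. We do not know whether it holds for every continuous $V$.

\subsection*{Method}
For Theorem \ref{A} we work near the ground states, as in \cite{BJ,CJT1}, and impose a Pohozaev constraint localized at the barycentre. The Pohozaev manifold is a classical natural constraint for autonomous equations \cite{Sh}. The usual proof of this would require derivatives of $V$ here; Lemma \ref{natural} avoids them. We then count critical points as in \cite{BC,CL}.

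For Theorem \ref{B} the obstacle is the lack of bounds on Palais--Smale sequences. We penalize large mass, and use the monotonicity trick \cite{St,J} and an asymptotic Pohozaev identity to show that this penalization is inactive. As in \cite{CW}, a local Pohozaev identity locates the peaks. Both proofs use a penalization of del Pino--Felmer type \cite{DF}.

\section{Preliminaries}

Functions are complex valued unless stated otherwise, Hilbert spaces are real, and repeated coordinate indices are summed. Put $u(x)=\psi(\e x)$ and $D=\nabla-iA(\e x)$. Then \eqref{eq} becomes $-D^2u+V(\e x)u=f(|u|^2)u$. Let $H_\e$ be the completion of $C_c^\infty$ for the norm
\[
\|u\|_\e^2=\int|Du|^2+V(\e x)|u|^2 .
\]
We use the diamagnetic inequality $|\nabla|u||\le|Du|$. We also use Kato's inequality: if $-D^2u=cu$ with $c$ real and locally bounded, then $-\Delta|u|\le c|u|$.

If $0\le w\in H^1$ and $-\Delta w\le qw$ for a constant $q>0$, then
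\begin{equation}\label{sub}
\|w\|_{L^\infty(B(x,1/2))}\le C_q\|w\|_{L^2(B(x,1))},\qquad \|w\|_\infty\le C_Nq^{(N-2)/4}\|\nabla w\|_2 .
\end{equation}
Both follow from \cite[Theorem 8.17]{GT}. For the second, use balls of radius $q^{-1/2}$, the exponent $2N/(N-2)$, and Sobolev's inequality.

\subsection*{Truncation}
Put $f_T(t)=f(\min\{t,T\})$. For each $\delta>0$ there is $C_\delta>0$, independent of $T$, such that
\begin{equation}\label{growth}
f_T(t)\le\delta t^{2/(N-2)}+C_\delta,\qquad f_T(t)\le\delta+C_\delta t^{2/(N-2)} .
\end{equation}

\begin{lemma}\label{trunc}
For each $E_*>0$ there is $T(E_*)\ge t_0$ with the following property. If $T>0$, $0\le w\in H^1$, $-\Delta w\le f_T(w^2)_+w$ and $\|\nabla w\|_2^2\le E_*$, then $\|w\|_\infty^2<T(E_*)$.
\end{lemma}

\begin{proof}
Since $f_T$ is bounded, $s=\|w\|_\infty^{4/(N-2)}$ is finite by \eqref{sub}. Applying \eqref{sub} with $q=\delta s+C_\delta$ gives $s\le C(E_*)(\delta s+C_\delta)$. Take $\delta=1/(2C(E_*))$.
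\end{proof}

In each proof we shall replace $f$ by a suitable $f_T$. \emph{For the rest of this section $f$ is bounded.}

\subsection*{Penalization}
Fix $\tau>0$ with $f\le\alpha$ on $[0,\tau^2]$. Given $\chi\in C_c^1(\R^N,[0,1])$, put
\[
g(x,t)=f(t)-(1-\chi(x))(f(t)-\alpha)_+,\qquad G(x,t)=\int_0^tg(x,s)\,ds .
\]
Then $g$ is bounded and $g\le f$. Also $g=f$ if $\chi(x)=1$ or $t\le\tau^2$, and $g\le\alpha$ if $\chi(x)=0$ or $t\le\tau^2$. The functional
\[
I_\e(u)=\tfrac12\|u\|_\e^2-\tfrac12\int G(\e x,|u|^2)
\]
is $C^1$ and $S^1$-invariant on $H_\e$. Its critical points solve the case $\mu=0$ of
\begin{equation}\label{pen}
-D^2u+(V(\e x)+\mu)u=g(\e x,|u|^2)u,\qquad u\in H_\e,\quad \mu\ge0 .
\end{equation}
Solutions of \eqref{pen} are bounded by \eqref{sub}, and belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$.

\begin{lemma}\label{basic}
(a) Fix $\e$. If $z_j=u_j-u\rightharpoonup0$ in $H_\e$, then $I_\e'(u_j)z_j\ge\frac12\|z_j\|_\e^2+o(1)$.

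(b) Let $u\ne0$ solve \eqref{pen}. There are points $x^1,\dots,x^l$ in $S(u):=\{x:\chi(\e x)>0,\ |u(x)|>\tau\}$, with $1\le l\le C$, such that for all $x$ and all $R\ge1$
\[
|u(x)|\le C\sum_je^{-\sqrt\alpha|x-x^j|},\qquad
\int_{\R^N\setminus\bigcup_jB(x^j,R)}|Du|^2+V(\e x)|u|^2\le Ce^{-\sqrt\alpha R}.
\]
Here $C$ depends only on $N,f,\alpha$ and an upper bound for $\|u\|_2$.
\end{lemma}

\begin{proof}
(a) We have $z_j\to0$ in $L^2_{\rm loc}$ and $\int|u||z_j|\to0$. Since $g\le\alpha$ outside a compact set, $I_\e'(u_j)z_j\ge\|z_j\|_\e^2-\alpha\|z_j\|_2^2+o(1)$. Now use $V\ge2\alpha$.

(b) Take a maximal subset $\{x^j\}$ of $S(u)$ with mutual distances at least $2$. By \eqref{sub}, it has at most $C$ elements and $\|u\|_\infty\le C$. The function $\Phi=\|u\|_\infty\sum_je^{\sqrt\alpha(2-|x-x^j|)}$ satisfies $(-\Delta+\alpha)\Phi\ge0$, and $\Phi\ge|u|$ on $S(u)$. Moreover
\[
(-\Delta+\alpha)|u|\le(g-\alpha)|u|,
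\]
and the right side is nonpositive outside $S(u)$. Testing with $(|u|-\Phi)_+$ gives $|u|\le\Phi$. In particular $l\ge1$. The integral bound follows by testing \eqref{pen} with $u$ times the square of a cutoff function.
\end{proof}

\subsection*{An identity}
Let $a\in C^1(\R^N,\R^N)$ and, in this paragraph, $D=\nabla-ia$. For $Y\in C_c^\infty(\R^N,\R^N)$ and $u\in H^1_{\rm loc}$ put
\[
q_a(Y;u)=\int\partial_jY_k\re(\overline{D_ju}\,D_ku)-\tfrac12\dv Y\,|Du|^2+(\partial_ja_k-\partial_ka_j)Y_k\im(u\,\overline{D_ju}).
\]
Using $[D_j,D_k]=-i(\partial_ja_k-\partial_ka_j)$ and integrating by parts, we get
\begin{equation}\label{ident}
\re\int\overline{Du}\cdot D(Y\cdot Du)=q_a(Y;u)\qquad\text{for }u\in H^2_{\rm loc}.
\end{equation}

\subsection*{Moving frames}
Put $(\Theta_yv)(x)=e^{iA(\e y)\cdot(x-y)}v(x-y)$. Suppose that $\e_n\to0$ and $\e_ny_n\to p$. Working \emph{in the frame $y_n$} means replacing $u$ by $v=\Theta_{y_n}^{-1}u$. This replaces $D$ by $D_n=\nabla-ia_n$ and $V(\e_n\cdot)$ by $V_n$, where
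\[
a_n(x)=A(\e_n(x+y_n))-A(\e_ny_n),\qquad V_n(x)=V(\e_n(x+y_n)).
\]
We write $\|\cdot\|_n$, $I_n$, and so on for the transformed objects. On $|x|\le3\e_n^{-1/2}$ we have $a_n\to0$, $\nabla a_n\to0$ and $V_n\to V(p)$ uniformly.

Fix $\zeta\in C_c^\infty(B(0,2),[0,1])$ with $\zeta=1$ on $B(0,1)$. Put $\eta_\e(x)=\zeta(\sqrt\e x)$ and $\eta_n=\eta_{\e_n}$. For $v\in H^1$,
\begin{equation}\label{cut}
\|\eta_nv\|_n\le C\|v\|_{H^1},\qquad\|\eta_nv\|_n^2\to\int|\nabla v|^2+V(p)|v|^2 .
\end{equation}

\section{The limit problem}

Put $W(u)=m|u|^2-F(|u|^2)$ and
\[
L(u)=\tfrac12\int\big(|\nabla u|^2+W(u)\big),\qquad P_\infty(u)=(N-2)\int|\nabla u|^2+N\int W(u).
\]
By (f3) there is a compactly supported Lipschitz function $\omega$ with
\begin{equation}\label{omega}
0\le\omega\le\sqrt{t_0},\qquad\int W(\omega)<0 .
\end{equation}
(Take $\omega=\sqrt{t_0}$ on a large ball and cut it off in a layer of width one.)

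For bounded $f$ we use the following known facts.
\begin{itemize}
\item[(G1)] Ground states exist, and all $H^1$ solutions of \eqref{lim} satisfy $P_\infty=0$ \cite{BL}. The ground state energy is $E=\min\{L(u):u\ne0,\ P_\infty(u)=0\}>0$ \cite{JT}.
\item[(G2)] Ground states are positive up to a constant phase \cite[Lemma 2.3]{CJS}. They form a compact subset of $H^1$ modulo translations \cite[Proposition 1]{BJ}.
\end{itemize}
Note that $L=\frac1N\|\nabla u\|_2^2$ on $\{P_\infty=0\}$. A function with $P_\infty<0$ can be dilated onto this set, and doing so decreases its Dirichlet integral. Applied to $|u|$, this shows that the minimum in (G1) is the same for real and complex functions.

It also shows that \emph{every minimizer $u$ in (G1) is a ground state}. Indeed, $u$ minimizes the Dirichlet integral at fixed $\int W<0$. This constraint is regular at $u$, since otherwise the function $W(u)\in L^1$ would be constant. Hence $-\Delta u=\theta(f(|u|^2)-m)u$ for some $\theta\in\R$, and Pohozaev's identity for this equation forces $\theta=1$.

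\subsection*{Reduction to bounded $f$}
Let $f$ satisfy (f1)--(f3). By \eqref{omega} and (G1), the ground states for $f_T$, $T\ge t_0$, satisfy $\|\nabla U\|_2^2\le E_*$ with $E_*$ independent of $T$. By Lemma \ref{trunc}, $\|U\|_\infty^2<T(E_*)$. So for $T,T'\ge T(E_*)$, a ground state for $f_T$ also solves the equations with $f_{T'}$ and with $f$, and has the same energy. Conversely, a bounded solution for $f$ is a solution for $f_{T'}$ when $T'$ is large. Hence $f$ and $f_T$ have the same ground states.

\emph{In the rest of this section and in Section \ref{secA}, we replace $f$ by $f_T$ with $T=T(E_*)$.} All ground states lie in $H^2$ and satisfy $\|U\|_\infty^2<T$.

\subsection*{Barycentre}
We use a variant of the barycentre of \cite{BW}. Let $\rho_u(y)=\|u\|_{L^2(B(y,1))}$. Fix $d>0$ with $\max\rho_U\ge3d$ for all ground states $U$. On the open set $\{u\in L^2:\max\rho_u>d\}$ define
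\[
\beta(u)=\frac{\int y\,(\rho_u(y)^2-d^2)_+^2\,dy}{\int(\rho_u(y)^2-d^2)_+^2\,dy}.
\]
The weight has bounded support, locally uniformly in $u$, so $\beta$ is $C^1$. It depends only on $|u|$ and commutes with translations. By (G2), the set
\[
\cS=\{U:\ U\text{ is a ground state and }\beta(U)=0\}
\]
is compact in $H^1$ and $S^1$-invariant.

Choose $R_0$ with $\rho_U\le d/2$ outside $B(0,R_0)$ for all $U\in\cS$. Fix $y$, and suppose that $\||u|-|U|(\cdot-y)\|_2\le d/2$ for some $U\in\cS$. Then the weight vanishes outside $B(y,R_0)$ and its integral is bounded below. Therefore
\begin{equation}\label{bary}
|\beta(u)-y|\le R_0,\qquad|\beta'(u)\varphi|\le C\|\varphi\|_{L^2(B(y,R_0+1))},
\end{equation}
and on the set of such $u$ the map $\beta$ is continuous for $L^2_{\rm loc}$ convergence.

\subsection*{A localized Pohozaev functional}
For $Y\in C_c^\infty(\R^N,\R^N)$ with flow $\phi_s$, put
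\[
\cP_0(Y;u)=q_0(Y;u)-\tfrac12\int\dv Y\,W(u)=\frac d{ds}\Big|_{s=0}L(u\circ\phi_s).
\]
If $u$ solves \eqref{lim}, this vanishes for every $Y$.

\begin{lemma}\label{conc}
There are $X\in C_c^\infty(\R^N,\R^N)$ and $\kappa,r_0>0$ with the following properties. Put $P_0(v)=\cP_0(X(\cdot-\beta(v));v)$.
\begin{itemize}
\item[(a)] If $\dist_{H^1}(v,\cS)\le r_0$, then $L(v)\ge E-P_0(v)^2/(2\kappa)$. If moreover $P_0(v)=0$ and $L(v)\le E$, then $v$ is a ground state.
\item[(b)] For $U\in\cS$, the functional $\ell_U=\partial_u\cP_0(X;U)$ is represented by a function in $L^2$, and $\ell_U(X\cdot\nabla U)\le-\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X(x)=\zeta(x/R)x$, with flow $\phi_s$. A change of variables gives
\[
\int|\nabla(u\circ\phi_s)|^2=\int\mathsf a_s\nabla u\cdot\nabla\bar u,\qquad\int W(u\circ\phi_s)=\int\mathsf j_sW(u).
\]
The coefficients $\mathsf a_s,\mathsf j_s$ and their first two $s$-derivatives are bounded uniformly in $x$, $R$ and $|s|\le1$. For $|x|\le R/e$ they equal $e^{-(N-2)s}\mathrm{Id}$ and $e^{-Ns}$.

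For $U\in\cS$ we have $\int|\nabla U|^2=NE$ and $\int W(U)=-(N-2)E$. So, as $R\to\infty$,
\begin{align*}
L(U\circ\phi_s)&\to\tfrac E2\big(Ne^{-(N-2)s}-(N-2)e^{-Ns}\big),\\
P_\infty(U\circ\phi_s)&\to N(N-2)E\big(e^{-(N-2)s}-e^{-Ns}\big)
\end{align*}
in $C^2[-1,1]$, uniformly on the compact set $\cS$. The first limit has second derivative $-N(N-2)E=:-2\kappa$ at $s=0$. Choose $s_0$ small and then $R$ large. For all $u$ in a uniform $H^1$-neighbourhood of $\cS$ we obtain
\[
\frac{d^2}{ds^2}L(u\circ\phi_s)\le-\kappa\quad(|s|\le s_0),\qquad \pm P_\infty(u\circ\phi_{\pm s_0})>0 .
\]
Thus $P_\infty(u\circ\phi_{s_*})=0$ for some $|s_*|<s_0$, and by (G1)
\[
E\le L(u\circ\phi_{s_*})\le L(u)+s_*\cP_0(X;u)-\tfrac\kappa2s_*^2 .
\]
For small $r_0$ this applies to $u=v(\cdot+\beta(v))$ and gives the inequality in (a). If $P_0(v)=0$ and $L(v)\le E$, then $s_*=0$, so $u$ is a minimizer in (G1) and hence a ground state.

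For (b), recall that $U\in H^2$. Integration by parts shows that $\ell_U\in L^2$. The curve $s\mapsto U\circ\phi_s$ is $C^1$ in $H^1$, and $\frac d{ds}L(U\circ\phi_s)=\cP_0(X;U\circ\phi_s)$. Differentiate this at $s=0$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

Take $\chi=1$ on a neighbourhood of $\overline\Omega$. For a small $r>0$, to be fixed in Lemma \ref{compact}, put
\[
\cZ_\e=\{\Theta_y(\eta_\e U):\ U\in\cS,\ \e y\in\overline\Omega,\ V(\e y)\le m+r\}\subset H_\e .
\]
Define
\begin{align*}
Q_\e(Y;u)&=q_{A(\e\cdot)}(Y;u)+\int V(\e x)\re(\bar u\,Y\cdot\nabla u),\\
\cP_\e(Y;u)&=Q_\e(Y;u)+\tfrac12\int\dv Y\,F(|u|^2),\\
P_\e(u)&=\cP_\e(X(\cdot-\beta(u));u).
\end{align*}
Here $Q_\e(Y;\cdot)$ is a bounded quadratic form on $H^1$ of any ball containing $\supp Y$, and it involves no derivative of $V$. For small $r$ and $\e$, the estimates \eqref{bary} apply on $\{\dist(u,\cZ_\e)<2r\}$. On this set $P_\e$ is $C^1$ and $S^1$-invariant. The same formulas hold in a moving frame, with $a_n$ and $V_n$.

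Let $\e_n\to0$. We say that $u_n\in H_{\e_n}$ \emph{concentrates}, with centres $y_n$ and profile $U\in\cS$, if
\[
\e_ny_n\to p\in K\qquad\text{and}\qquad\|u_n-\Theta_{y_n}(\eta_nU)\|_{\e_n}\to0 .
\]
In that case $\dist(u_n,\cZ_{\e_n})\to0$.

\subsection{Low energy on the constraint forces concentration}

\begin{lemma}\label{compact}
If $r$ is small enough, the following holds. Let $\e_n\to0$, $\dist(u_n,\cZ_{\e_n})\le r$, $P_{\e_n}(u_n)=0$ and $\limsup I_{\e_n}(u_n)\le E$. Then a subsequence of $(u_n)$ concentrates.
\end{lemma}

\begin{proof}
The constants $c,C>0$ below do not depend on small $r$. Along a subsequence there are $U_0\in\cS$ and $y_n$, with $\e_ny_n\to p\in\overline\Omega$ and $m\le V(p)\le m+r$, such that in the frame $y_n$
\[
\|v_n-\eta_nU_0\|_n\le r+o(1).
\]
We may assume $v_n\rightharpoonup v$ in $H^1_{\rm loc}$. By lower semicontinuity,
\[
\int|\nabla(v-U_0)|^2+V(p)|v-U_0|^2\le r^2 .
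\]
For small $r$, Lemma \ref{conc}(a) therefore applies to $v$, and $\|v\|_2\ge c$. Put $z_n=v_n-\eta_nv$. By \eqref{cut} we may assume $\|z_n\|_n\to\sigma\le2r$. Put
\[
\theta=\sigma^2+V(p)-m\in[0,4r^2+r].
\]

\emph{The energy.} We have $z_n\rightharpoonup0$ in $H^1_{\rm loc}$. Approximating $v$ by test functions and using \eqref{cut}, we get $\langle\eta_nv,z_n\rangle_n\to0$. Hence
\[
\|v_n\|_n^2\to\int\big(|\nabla v|^2+V(p)|v|^2\big)+\sigma^2 .
\]
On each ball, $F(|v_n|^2)\to F(|v|^2)$ in $L^1$. Outside the ball use $|v_n|\le|v|+|z_n|$, the bound $F(t)\le\frac\alpha2t+Ct^{N/(N-2)}$, and the diamagnetic and Sobolev inequalities. Letting the radius tend to infinity gives
\[
\limsup\int F(|v_n|^2)\le\int F(|v|^2)+\tfrac14\sigma^2+C\sigma^{2N/(N-2)}\le\int F(|v|^2)+\tfrac12\sigma^2
\]
for small $r$. Since $G\le F$, it follows that
\begin{equation}\label{low}
E\ge L(v)+\tfrac12(V(p)-m)\|v\|_2^2+\tfrac14\sigma^2\ge L(v)+c\theta .
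\end{equation}

\emph{The constraint.} By the remark after \eqref{bary}, $\beta(v_n)\to\beta(v)$. So the integrals in $P_n(v_n)$ are over a fixed ball, on which $v_n=v+z_n$ for large $n$. The terms that are quadratic in $D_nz_n$ are bounded by $C\sigma^2+o(1)$. The sum of the other terms tends to
\[
P_0(v)-\tfrac12(V(p)-m)\int\dv X(\cdot-\beta(v))\,|v|^2 .
\]
Since $P_n(v_n)=0$, we get $|P_0(v)|\le C\theta$.

Lemma \ref{conc}(a) and \eqref{low} now give $c\theta\le C\theta^2$. For small $r$ this forces $\theta=0$. Thus $\sigma=0$, $p\in K$, $P_0(v)=0$ and $L(v)\le E$. So $v$ is a ground state.

It remains to recentre. Put $b=\beta(v)$ and $U=e^{iA(p)\cdot b}v(\cdot+b)\in\cS$. The function $\Theta_{y_n}^{-1}\Theta_{y_n+b}(\eta_nU)$ equals $\eta_n(\cdot-b)v$ times a phase factor. This factor tends to $1$ in $C^1$ on $|x|\le3\e_n^{-1/2}$, because $A(\e_n(y_n+b))-A(\e_ny_n)=O(\e_n)$. Hence $u_n$ concentrates with centres $y_n+b$ and profile $U$.
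\end{proof}

\subsection{The constraint is natural}

Fix such an $r$. Let $B$ be an open ball containing $B(0,R_0+1)$ and the closed $1$-neighbourhood of $\supp X$. Let $u_n$ concentrate with centres $y_n$ and profile $U$. In the frame $y_n$ we have $v_n\to U$ in $L^2(\R^N)$ and in $H^1_{\rm loc}$. Therefore
\begin{equation}\label{conv}
\beta(v_n)\to0,\qquad I_n(v_n)\to E,\qquad P_n(v_n)\to0,\qquad I_n'(v_n)(X\cdot\nabla U)\to0 .
\end{equation}
With $X_n=X(\cdot-\beta(v_n))$ we have
\[
P_n'(v_n)\varphi=\partial_u\cP_n(X_n;v_n)\varphi-\cP_n(\partial_kX_n;v_n)\,\beta_k'(v_n)\varphi .
\]
Here $\cP_n(\partial_kX_n;v_n)\to\cP_0(\partial_kX;U)=0$. By \eqref{bary} we conclude that, uniformly in $\varphi$,
\begin{equation}\label{der}
|P_n'(v_n)\varphi-\ell_U(\varphi)|\le o(1)\|\varphi\|_{H^1(B)} .
\end{equation}

\begin{lemma}\label{natural}
Suppose that $u_n$ concentrates, $P_{\e_n}(u_n)=0$, and $I_{\e_n}'(u_n)=\mu_nP_{\e_n}'(u_n)$ with $\mu_n\in\R$. Then $\mu_n=0$ for all large $n$.
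\end{lemma}

\begin{proof}
Work in the frame $y_n$. Testing with $X\cdot\nabla U$ gives $\mu_n\to0$, by \eqref{conv}, \eqref{der} and Lemma \ref{conc}(b). We would like to test with $X_n\cdot D_nv_n$, but $v_n$ need not be in $H^2_{\rm loc}$. We first subtract its rough part, which turns out to be $o(|\mu_n|)$.

Let $w_n\in H_0^1(B)$ solve
\[
\re\int\nabla\bar w_n\cdot\nabla\varphi=P_n'(v_n)\varphi-\ell_U(\varphi)\qquad\text{for all }\varphi\in H_0^1(B).
\]
By \eqref{der}, $w_n\to0$ in $H_0^1(B)$. Put $h_n=v_n-\mu_nw_n$. For large $n$ we have $g=f$ on $B$, so in $B$
\[
-\Delta h_n=\mu_n\ell_U+\big(f(|v_n|^2)-V_n-|a_n|^2-i\dv a_n\big)v_n-2ia_n\cdot\nabla v_n .
\]
Since $f$ is bounded and $\ell_U\in L^2$, the right side tends to $(f(|U|^2)-m)U=-\Delta U$ in $L^2(B)$. Also $h_n\to U$ in $H^1(B)$. Interior estimates give $h_n\to U$ in $H^2_{\rm loc}(B)$. Hence
\[
Z_n:=X_n\cdot D_nh_n\to X\cdot\nabla U\quad\text{in }H_0^1(B).
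\]

The forms $Q_n(X_n;\cdot)$ are uniformly bounded on $H^1(B)$, and $\|v_n-h_n\|_{H^1(B)}=o(1)|\mu_n|$. By \eqref{ident},
\[
\langle v_n,Z_n\rangle_n=Q_n(X_n;h_n)+\mu_n\langle w_n,Z_n\rangle_n=Q_n(X_n;v_n)+o(1)\mu_n .
\]
Since $f(|v_n|^2)v_n$ is bounded in $L^2$,
\begin{align*}
\int f(|v_n|^2)\re(\bar v_nZ_n)&=\int f(|v_n|^2)\re(\bar v_nX_n\cdot D_nv_n)+o(1)\mu_n\\
&=-\tfrac12\int\dv X_n\,F(|v_n|^2)+o(1)\mu_n .
\end{align*}
Subtracting, we get $I_n'(v_n)Z_n=P_n(v_n)+o(1)\mu_n=o(1)\mu_n$. On the other hand, by \eqref{der},
\[
I_n'(v_n)Z_n=\mu_nP_n'(v_n)Z_n=\mu_n\big(\ell_U(X\cdot\nabla U)+o(1)\big).
\]
Since $\ell_U(X\cdot\nabla U)\le-\kappa$, we have $\mu_n=0$ for large $n$.
\end{proof}

\subsection{A copy of $K$ in the constraint}

Fix $U_0\in\cS$. For $p\in K$ and small $s$ put
\[
u_{\e,p,s}=\Theta_{p/\e}\big(\eta_\e(U_0+sX\cdot\nabla U_0)\big).
\]
If $\e_n\to0$, $s_n\to0$ and $p_n$ converges, these functions concentrate with centres $p_n/\e_n$ and profile $U_0$. By \eqref{der}, there is therefore $s_1>0$ such that
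\[
\partial_sP_\e(u_{\e,p,s})\le-\kappa/2\qquad\text{for }|s|\le s_1,\ p\in K,\ \e\text{ small}.
\]
By \eqref{conv}, $P_\e(u_{\e,p,0})\to0$ uniformly on $K$. So $s\mapsto P_\e(u_{\e,p,s})$ has a unique zero $s_\e(p)\in[-s_1,s_1]$. It is continuous in $p$ and tends to $0$ uniformly. The map $\gamma_\e(p)=u_{\e,p,s_\e(p)}$ is continuous from $K$ to $H_\e$, and by \eqref{conv}
\begin{equation}\label{photo}
b_\e:=\max_KI_\e\circ\gamma_\e\to E,\qquad\max_{p\in K}|\e\beta(\gamma_\e(p))-p|\to0 .
\end{equation}

Define
\[
\cM_\e=\{u\in H_\e:\ \dist(u,\cZ_\e)\le r,\ P_\e(u)=0,\ I_\e(u)\le b_\e\}.
\]
This set is closed, bounded and $S^1$-invariant, and it contains $\gamma_\e(K)$ for small $\e$. By Lemma \ref{compact}, every sequence $u_n\in\cM_{\e_n}$ with $\e_n\to0$ has a concentrating subsequence.

Fix an open $O\supset K$ and $\vartheta>0$. Arguing by contradiction with \eqref{conv}, \eqref{der} and Lemma \ref{natural}, we see that for small $\e$ every $u\in\cM_\e$ has the following properties.
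\begin{itemize}
\item[(i)] $\dist(u,\cZ_\e)<r/2$ and $\e\beta(u)\in O$.
\item[(ii)] There is $Z\in H_\e$ with $\|Z\|_\e\le C$, $P_\e'(u)Z\le-\kappa/2$ and $|I_\e'(u)Z|\le\vartheta$.
\item[(iii)] If $I_\e'(u)\in\R P_\e'(u)$, then $I_\e'(u)=0$.
\end{itemize}
For (ii), take $Z=\Theta_{y_n}(X\cdot\nabla U)$ along a concentrating sequence, and note that $\cS$ is bounded in $H^2$.

\subsection{Counting critical orbits}

\emph{The Palais--Smale condition.} Fix a small $\e$. Let $u_j\in\cM_\e$ and $I_\e'(u_j)-\mu_jP_\e'(u_j)\to0$. By (ii), $\limsup|\mu_j|\le2\vartheta/\kappa$. Along a subsequence, $z_j=u_j-u\rightharpoonup0$ and $\beta(u_j)$ converges. By local compactness and \eqref{bary}, all terms of $P_\e'(u_j)z_j$ tend to zero, except those quadratic in $Dz_j$. Thus
\[
|P_\e'(u_j)z_j|\le C_X\|z_j\|_\e^2+o(1),
\]
where $C_X$ depends only on $X$. Choose $\vartheta<\kappa/(4C_X)$. Then Lemma \ref{basic}(a) gives $z_j\to0$.

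\medskip
\emph{Deformations.} The quotient $\mathsf M=\cM_\e/S^1$ is a complete metric space, on which $I_\e$ is continuous and bounded. Write $\mathsf M^c=\{I_\e\le c\}$. We use the deformation theorem of \cite[Theorem 2.14]{CDM} for continuous functions on complete metric spaces, where critical points and the Palais--Smale condition are defined by the weak slope. It states that, under the Palais--Smale condition, for each $c$ and each neighbourhood $\mathcal U$ of the critical set at level $c$, some deformation of $\mathsf M$ takes $\mathsf M^{c+\delta}\setminus\mathcal U$ into $\mathsf M^{c-\delta}$, for some $\delta>0$.

To apply it we compare the weak slope with the constrained gradient. Let $\mathsf n=\nabla P_\e/\|\nabla P_\e\|_\e$, and let $\mathsf g$ be the component of $\nabla I_\e$ orthogonal to $\mathsf n$. Suppose that $u\in\cM_\e$ and $\mathsf g(u)\ne0$. For $v\in\cM_\e$ near the orbit of $u$ and small $t\ge0$, the implicit function theorem gives a unique small $s(v,t)$ such that
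\[
\mathsf h(v,t)=v-t\mathsf g(v)+s(v,t)\mathsf n(v)\quad\text{satisfies}\quad P_\e(\mathsf h(v,t))=0 .
\]
The map $\mathsf h$ is equivariant, $\mathsf h$ and $\partial_t\mathsf h$ are continuous, and $\partial_t\mathsf h(v,0)=-\mathsf g(v)$. So $\mathsf h$ moves points at speed close to $\|\mathsf g(u)\|_\e$ and lowers $I_\e$ at rate close to $\|\mathsf g(u)\|_\e^2$. By (i), it stays in $\cM_\e$. Hence the weak slope at the orbit of $u$ is at least $\|\mathsf g(u)\|_\e$.

It follows that the Palais--Smale condition holds on $\mathsf M$. By (iii), critical points on $\mathsf M$ are critical orbits of $I_\e$ in $H_\e$.

\medskip
\emph{The count.} By (i), $\pi=\e\beta$ maps $\mathsf M$ into $O$. For $S\subset\mathsf M$, let $\nu(S)$ be the least number of open sets that cover $S$ and on each of which $\pi$ is null-homotopic in $O$. The function $\nu$ is monotone and subadditive, and it does not decrease when a set is deformed. Each point has a neighbourhood with $\nu=1$.

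Suppose that there are finitely many critical orbits, $k_c$ of them at level $c$. For each $c$ the deformation theorem gives $\delta>0$ with
\[
\nu(\mathsf M^{c+\delta})\le\nu(\mathsf M^{c-\delta})+k_c .
\]
Since $I_\e$ is bounded on $\mathsf M$, it follows that $\nu(\mathsf M)\le\sum_ck_c$. By \eqref{photo}, $\pi\circ\gamma_\e$ is homotopic in $O$ to the inclusion of $K$ when $\e$ is small. Pulling back a cover by $\gamma_\e$ gives $\cat_O(K)\le\nu(\mathsf M)$. So $I_\e$ has at least $\cat_O(K)$ critical orbits in $\cM_\e$.

\subsection{End of the proof}

Let $\Sigma_\e$ consist of the functions $u(\cdot/\e)$ with $u\in\cM_\e$ and $I_\e'(u)=0$. Take such critical points $u_n$ with $\e_n\to0$, and pass to a concentrating subsequence.

Since $v_n\to U$ in $L^2(\R^N)$, \eqref{sub} gives $|v_n|\le\tau$ outside a fixed closed ball $B'$ for large $n$. By compactness of $\cS$, the ball can be chosen independently of the sequence. On $B'$ we have $\chi(\e_n(\cdot+y_n))=1$. So the penalization is inactive.

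Lemma \ref{basic}(b) gives $|v_n|\le Ce^{-\sqrt\alpha|x|}$. Local elliptic estimates give $v_n\to U$ in $C^1_{\rm loc}$, and hence uniformly. In particular $\|v_n\|_\infty^2<T$ for large $n$, so the truncation is inactive too. Thus $\Sigma_\e$ consists of solutions of \eqref{eq} for small $\e$, which proves (a). The maximum points of $|v_n|$ stay bounded, which gives (b).

For (c), let $A=0$ and normalize the phase so that $U>0$. Both $\re v_n$ and $\im v_n$ solve
\[
-\Delta w+(V_n-f(|v_n|^2))w=0,
\]
and the potential in this equation is at least $\alpha$ outside $B'$. Testing with the negative part shows that a real finite-energy solution which is nonnegative on $B'$ is nonnegative everywhere. For large $n$ we have $\re v_n>0$ on $B'$. So this applies to $\re v_n$ and to $\im v_n-t\re v_n$, where $t=\min_{B'}(\im v_n/\re v_n)$. By the strong maximum principle, the first function is positive and the second is zero. Thus $v_n=(1+it)\re v_n$. \qed

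\section{Proof of Theorem \ref{B}}

Choose a $C^1$ function $\varrho$ with $\Lambda=\{\varrho<0\}$, with $\nabla\varrho\ne0$ on $\partial\Lambda=\{\varrho=0\}$, and with $\varrho\ge1$ near infinity. For small $\delta>0$, the layer $\{0\le\varrho\le\delta\}$ lies in an open set $\mathcal U$ on which $V$ is $C^1$ and $\nabla V\cdot\nabla\varrho>0$. Let $\chi$ be a nonincreasing $C^1$ function of $\varrho$, equal to $1$ for $\varrho\le0$ and to $0$ for $\varrho\ge\delta$. Then
\begin{equation}\label{layer}
\supp\chi\setminus\Lambda\subset\mathcal U,\qquad\text{and}\qquad\nabla V\ne0,\quad\nabla V\cdot\nabla\chi\le0\quad\text{on }\mathcal U .
\end{equation}
The minimum $m$ is attained at a point $p_0\in\Lambda$. Fix $k$.

\subsection{Choice of constants}

With $\omega$ as in \eqref{omega}, put $\omega_s=\operatorname{sgn}(s)\,\omega(\cdot/|s|)$ and $\omega_0=0$. Since $N\ge3$, the map $s\mapsto\omega_s$ is continuous from $\R$ to $H^1$. It is odd, and $L(\omega_s)=a|s|^{N-2}-b|s|^N$ with $a,b>0$. Choose $\bar s>0$ with
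\[
L(\omega_{\bar s})+2k\max_sL(\omega_s)<0 .
\]
On the cube $\mathcal C=[-\bar s,\bar s]^{2k}$ define $h_0(\xi)=\sum_{i}\omega_{\xi_i}(\cdot-z_i)$, where the points $z_i$ are so far apart that the supports are always disjoint. Then $h_0$ is odd and $L\circ h_0<0$ on $\partial\mathcal C$. Since $|h_0|^2\le t_0$, none of this changes when $f$ is replaced by $f_T$ with $T\ge t_0$.

Put
\[
\bar c=1+\max_{\mathcal C}L\circ h_0,\qquad C_0=2k\bar c+2,\qquad C_1=4\sqrt{C_0}\,(1+\sqrt{C_0}),\qquad E_*=N(\bar c+C_1)+1 .
\]
\emph{Replace $f$ by $f_T$ with $T=T(E_*)$} from Lemma \ref{trunc}. Testing \eqref{pen} with $u$ and using \eqref{growth} with $\delta=\alpha$, we see that every solution of \eqref{pen} satisfies
\begin{equation}\label{mass}
\|u\|_2^2\le C_*\|Du\|_2^{2N/(N-2)},
\end{equation}
where $C_*$ depends only on $N,f,\alpha$. Fix
\[
M>\max\Big\{C_*E_*^{N/(N-2)},\ \max_{\mathcal C}\|h_0\|_2^2\Big\}.
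\]
For $\lambda\in[1,2]$ define on $H_\e$
\[
\Pi(u)=\big(\|u\|_2^2/M-1\big)_+^2,\qquad J_\lambda=I_\e+\lambda\Pi .
\]
A critical point of $J_\lambda$ solves \eqref{pen} with
\begin{equation}\label{mu}
\mu=\frac{4\lambda}M\big(\|u\|_2^2/M-1\big)_+ .
\end{equation}

Since $g$ is bounded, $J_\lambda$ is coercive. If $z_j=u_j-u\rightharpoonup0$, then $\liminf\Pi'(u_j)z_j\ge0$. So, by Lemma \ref{basic}(a), $J_\lambda$ satisfies the Palais--Smale condition.

\subsection{Critical points with bounded penalty}

\begin{lemma}\label{minimax}
For each small $\e$ there is $\lambda\in(1,2)$ such that $J_\lambda$ has at least $k$ geometrically distinct critical points with $0<J_\lambda\le\bar c$ and $\Pi\le C_0$.
\end{lemma}

\begin{proof}
Put $h_\e=\Theta_{p_0/\e}h_0$. Then $\Pi\circ h_\e=0$, and $I_\e\circ h_\e\to L\circ h_0$ uniformly on $\mathcal C$. So for small $\e$ and all $\lambda$, we have $J_\lambda\circ h_\e<\bar c$ on $\mathcal C$ and $J_\lambda\circ h_\e<0$ on $\partial\mathcal C$.

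Let $\Gamma$ be the set of odd continuous maps $h:\mathcal C\to H_\e$ that equal $h_\e$ on $\partial\mathcal C$. Let $\gen$ denote the Krasnosel'skii genus. For $1\le j\le2k$ put
\[
c_j(\lambda)=\inf\big\{t>0:\ \gen\{\xi\in\mathcal C:J_\lambda(h(\xi))\ge t\}\le2k-j\text{ for some }h\in\Gamma\big\}.
\]
These numbers are nondecreasing in $j$ and in $\lambda$, and they are at most $\bar c$.

They are also positive. By \eqref{growth} there is $\rho>0$ with $J_\lambda(u)\ge\|u\|_\e^2/8$ for $\|u\|_\e\le\rho$. Each $h\in\Gamma$ has $h(0)=0$ and $\|h\|_\e>\rho$ on $\partial\mathcal C$. By the Borsuk--Ulam theorem, $\{\|h\|_\e=\rho\}$ has genus $2k$. Hence $c_1\ge\rho^2/8$.

By monotonicity there is $\lambda\in(1,2)$ at which all $c_j$ are differentiable and
\[
\sum_jc_j'(\lambda)\le2k\bar c=C_0-2 .
\]
Fix this $\lambda$. For $c>0$ let $\mathcal K_c$ be the compact set $\{J_\lambda'=0,\ J_\lambda=c,\ \Pi\le C_0\}$. We claim that
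\begin{equation}\label{genus}
j\le i\ \text{ and }\ c_j(\lambda)=c_i(\lambda)=c\quad\Longrightarrow\quad\gen\mathcal K_c\ge i-j+1 .
\end{equation}

Suppose not. Take a symmetric open set $\mathcal O\supset\mathcal K_c$ with $0\notin\overline{\mathcal O}$ and $\gen\overline{\mathcal O}\le i-j$. (It is empty if $\mathcal K_c$ is.) The closed symmetric set $S=\{\Pi\le C_0\}\setminus\mathcal O$ contains no critical point at level $c$. By the Palais--Smale condition, $\|J_\lambda'\|$ is bounded away from zero on a uniform neighbourhood of $S$ at levels near $c$. The equivariant deformation lemma \cite[Lemmas 2.3 and 3.1]{W} gives $\delta'\in(0,c/2)$ and an odd continuous map $\Phi:H_\e\to H_\e$ such that
\[
\Phi=\mathrm{id}\text{ on }\{J_\lambda\le0\},\qquad J_\lambda\circ\Phi\le J_\lambda,\qquad J_\lambda\circ\Phi\le c-\delta'\text{ on }S\cap\{J_\lambda\le c+\delta'\}.
\]

Take $s>0$ so small that $\lambda+s\le2$, $C_0s<\delta'$ and $c_i(\lambda+s)<c+(C_0-1)s$. There is $h\in\Gamma$ for which
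\[
\mathcal Y=\{J_{\lambda+s}\circ h\ge c+(C_0-1)s\}
\]
has genus at most $2k-i$. If $\xi\notin\mathcal Y$ and $J_\lambda(h(\xi))\ge c-s$, then
\[
s\,\Pi(h(\xi))=J_{\lambda+s}(h(\xi))-J_\lambda(h(\xi))\le C_0s,\qquad J_\lambda(h(\xi))\le c+\delta' .
\]
Therefore
\[
\{J_\lambda\circ\Phi\circ h\ge c-s\}\subset\mathcal Y\cup h^{-1}(\overline{\mathcal O}).
\]
The right side has genus at most $2k-j$, and $\Phi\circ h\in\Gamma$. So $c_j(\lambda)\le c-s$, a contradiction. This proves \eqref{genus}.

In particular, each $\mathcal K_{c_j(\lambda)}$ is nonempty. If the $2k$ levels take at least $k$ values, we are done. Otherwise three of them coincide, and some $\mathcal K_c$ has genus at least $3$. A finite union of $S^1$-orbits has genus at most $2$, so $\mathcal K_c$ then contains infinitely many orbits.
\end{proof}

\subsection{Removing the modifications}

Let $\e_n\to0$, and let $u_n$ be any critical points given by Lemma \ref{minimax}, with multipliers $\mu_n$ as in \eqref{mu}. It suffices to show that, along a subsequence, $u_n(\cdot/\e_n)$ solves \eqref{eq} and satisfies \eqref{peaks}.

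Since $\Pi(u_n)\le C_0$, we have $\|u_n\|_2^2\le M(1+\sqrt{C_0})$ and $0\le\mu_n\le8\sqrt{C_0}/M$. Hence
\begin{equation}\label{en}
I_{\e_n}(u_n)+\tfrac12\mu_n\|u_n\|_2^2\le\bar c+C_1 .
\end{equation}
The essential point is that this bound does not involve $M$.

\medskip
\emph{Profiles.} Apply Lemma \ref{basic}(b), and pass to a subsequence along which $\mu_n\to\mu$. We can select from the points $x_n^j$ finitely many sequences $y_n^\iota$ whose mutual distances tend to infinity, such that each $x_n^j$ stays at bounded distance from one of them. We may assume $\e_ny_n^\iota\to p_\iota\in\supp\chi$.

By elliptic estimates, in the frame $y_n^\iota$ a subsequence of $u_n$ converges in $C^1_{\rm loc}$ to a solution $U_\iota\in H^2$ of
\[
-\Delta U+(V(p_\iota)+\mu)U=g(p_\iota,|U|^2)U,\qquad|U_\iota(0)|\ge\tau .
\]
Define the gauge-invariant densities
\begin{gather*}
\mathsf e_n=|Du_n|^2+(V(\e_nx)+\mu_n)|u_n|^2-G(\e_nx,|u_n|^2),\\
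\mathsf T^n_{jk}=\re(\overline{D_ju_n}\,D_ku_n)-\tfrac12\delta_{jk}\mathsf e_n,\qquad
\mathsf J^n_j=\im(u_n\overline{D_ju_n}).
\end{gather*}
Let $\mathsf e^\iota,\mathsf T^\iota,\mathsf J^\iota$ be the corresponding densities of $U_\iota$, with $\nabla$ in place of $D$ and the coefficients frozen at $p_\iota$. Local convergence and the tail estimate of Lemma \ref{basic}(b) give, for every bounded continuous $\varphi$,
\begin{equation}\label{split}
\int\varphi(\e_nx)\,\mathsf e_n\to\sum_\iota\varphi(p_\iota)\int\mathsf e^\iota .
\end{equation}
The same holds for $\mathsf T^n$, $\mathsf J^n$, $|u_n|^2$ and $\Psi(|u_n|^2)$, where $\Psi(t)=\int_0^t(f-\alpha)_+\ge0$.

By the equation for $U_\iota$, the field $\mathsf J^\iota$ and the rows of $\mathsf T^\iota$ are divergence free. They are also integrable. An integrable divergence-free field has integral zero: test with $x_j\zeta(x/R)$ and let $R\to\infty$. Therefore
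\begin{equation}\label{zero}
\int\mathsf T^\iota_{jk}=0,\qquad\int\mathsf J^\iota_j=0 .
\end{equation}

\medskip
\emph{The mass penalty and the truncation are inactive.} By \eqref{split} and \eqref{zero}, the integral of the trace of $\mathsf T^n$ tends to zero. With \eqref{en} this gives
\[
\|Du_n\|_2^2=\frac N2\int\mathsf e_n+o(1)\le N(\bar c+C_1)+o(1).
\]
So $\|Du_n\|_2^2\le E_*$ for large $n$. By \eqref{mass}, $\|u_n\|_2^2<M$, and hence $\mu_n=0$. By Lemma \ref{trunc}, $\|u_n\|_\infty^2<T$.

\medskip
\emph{The peaks lie in $\Lambda$.} Let $Y\in C_c^\infty(\mathcal U,\R^N)$. Test \eqref{pen} with $Y(\e_nx)\cdot Du_n$. Use \eqref{ident} and $\nabla_xG(x,t)=\Psi(t)\nabla\chi(x)$, and divide by $\e_n$. This gives
\[
\int\partial_jY_k\,\mathsf T^n_{jk}+(\partial_jA_k-\partial_kA_j)Y_k\,\mathsf J^n_j
=\frac12\int Y\cdot\big(|u_n|^2\nabla V-\Psi(|u_n|^2)\nabla\chi\big),
\]
where $Y,A,V,\chi$ and their derivatives are evaluated at $\e_nx$. By \eqref{split} and \eqref{zero}, the left side tends to zero. Thus
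\[
\sum_{\iota:\,p_\iota\in\mathcal U}Y(p_\iota)\cdot\Big(\|U_\iota\|_2^2\,\nabla V(p_\iota)-\nabla\chi(p_\iota)\int\Psi(|U_\iota|^2)\Big)=0 .
\]

Suppose that one of the points $p_\iota$, call it $p$, is not in $\Lambda$. Then $p\in\mathcal U$. Choose $Y$ with $Y(p)=\nabla V(p)$ and $Y(p_\iota)=0$ whenever $p_\iota\ne p$. By \eqref{layer} the sum is strictly positive, a contradiction.

So all $p_\iota$ lie in $\Lambda$, and for large $n$ the points $\e_nx_n^j$ stay in a compact subset of $\Lambda$. By Lemma \ref{basic}(b), $|u_n|\le\tau$ outside $\Lambda/\e_n$ for large $n$. Hence $g(\e_nx,|u_n|^2)=f(|u_n|^2)$ everywhere, and $u_n(\cdot/\e_n)$ solves \eqref{eq}.

Lemma \ref{basic}(b) also gives \eqref{peaks}. The constant depends only on $k,N,f,m,\alpha$, because $T$, $M$ and $C_0$ do. \qed

\end{document}
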